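\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Rem}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bg}{{\bf g}}
\newcommand{\osc}{\mathop{\rm osc}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Neumann problem\\
for non-divergence elliptic and parabolic equations\\
in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that in dimension $n\ge3$ the Neumann problem for a second order operator with constant coefficients breaks down in some Lipschitz domain, unless the operator is a multiple of the Laplacian. The Liouville theorem and the H\"older estimate fail, bounded solutions of the parabolic problem are not unique, and the reflected Brownian motion explodes. In a bounded domain in $\R^3$, smooth data may admit no continuous solution. With a suitable operator this happens for every Lipschitz constant greater than $1$. For each operator in $\R^3$ we find the critical Lipschitz constant up to an absolute factor.
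\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{L}
{\cal L}=\partial_t-a^{ij}(t)D_iD_j
\end{equation}
be a parabolic operator in $\R^n\times\R$; repeated indices are summed. The matrix $A(t)=\{a^{ij}(t)\}$ is real, symmetric and measurable, and its eigenvalues lie in $[\nu,\nu^{-1}]$ for some $\nu>0$. When $A$ is constant we write $\cA=a^{ij}D_iD_j$. We call $A$ {\it scalar} if it is a multiple of the identity.

Coercive estimates for (\ref{L}) in the whole space are due to Krylov \cite{Kr}. Kozlov and Nazarov proved them for the oblique derivative problem in a half-space and in smooth domains \cite{KN1}, and then in a Lipschitz wedge \cite{KN2}. In the wedge, the derivative is taken along one fixed direction, so that it solves a Dirichlet problem. For elliptic equations, Dong and Li \cite{DL} treated H\"older continuous oblique fields in domains with a small Lipschitz constant.

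In a non-smooth domain these results do not include the {\it Neumann condition}
\begin{equation}\label{N}
D_\bn u\equiv\bn\cdot Du=0\quad\mbox{on}\quad\partial\Omega,
\end{equation}
where $\bn$ is the inner unit normal. The field $\bn$ is discontinuous, and (\ref{N}) is the conormal condition only for scalar $A$. In this paper we ask whether problem (\ref{N}) has any regularity theory in Lipschitz domains.

We recall what is known. Suppose that in some Cartesian coordinates $x=(x_1,\hat x)$
\begin{equation}\label{epi}
\Omega=\{x\,:\ x_1>\phi(\hat x)\},\qquad |D\phi|\le\Lambda .
\end{equation}
We call such a domain a {\it $\Lambda$-epigraph}, and we call it {\it smooth} if $\phi\in C^\infty(\R^{n-1})$. For the Laplacian, the De Giorgi--Nash--Moser theory gives H\"older and Harnack estimates for every $\Lambda$, and the reflected Brownian motion exists, see Bass and Hsu \cite{BH}. For non-divergence operators, Lieberman \cite{Li1}, \cite{Li2} proved such estimates for discontinuous oblique fields $\gamma$ with $|\hat\gamma|\le\mu\gamma_1$ and $\mu\Lambda<1$. For $\gamma=\bn$ this means $\Lambda<1$. Normally reflected diffusions with a general covariance were constructed by Lions and Sznitman \cite{LS} and by Saisho \cite{Sa} under an exterior ball condition.

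We prove that restrictions of this kind cannot be removed, even for constant coefficients. Let $\lambda_{\max}$ and $\lambda_{\min}$ be the extreme eigenvalues of a constant matrix $A$, and put
$$
\varkappa(A)=\frac{\lambda_{\max}}{\lambda_{\max}-\lambda_{\min}}\in(1,\infty].
$$
In the first theorem the domain is smooth and all solutions are classical, so there is no question of how (\ref{N}) is to be understood.

\begin{theorem}\label{T1}
Let $n\ge3$, let $A$ be a constant non-scalar matrix, and let $\Lambda=100\,\varkappa(A)$. Then there is a smooth $\Lambda$-epigraph $\Omega$ with the following properties.
\smallskip

{\rm (i)} The problem
\begin{equation}\label{ell}
\cA u=0\quad\mbox{in}\quad\Omega;\qquad D_\bn u=0\quad\mbox{on}\quad\partial\Omega
\end{equation}
has a solution $u\in C^\infty(\overline\Omega)$ with $\inf u=0$ and $\sup u=1$.
\smallskip

{\rm (ii)} The problem
$$
{\cal L}u=0\quad\mbox{in}\quad\Omega\times(0,\infty);\qquad D_\bn u\big|_{x\in\partial\Omega}=0;\qquad u\big|_{t=0}=0
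$$
has a classical solution such that $|u|\le e^t$ and $u(\cdot\,;t)\not\equiv0$ for every $t>0$.
\smallskip

{\rm (iii)} For every $x\in\overline\Omega$, the Skorokhod equation
\begin{equation}\label{Sk}
X_t=x+\sqrt{2A}\,W_t+\int_0^t\bn(X_\tau)\,dl_\tau,\qquad X_t\in\overline\Omega,
\end{equation}
has no weak solution defined for all $t\ge0$. Here $W$ is a standard Brownian motion, and $l$ is a continuous nondecreasing process which grows only when $X\in\partial\Omega$.
\smallskip

Moreover, for every $\Lambda>1$ there are a constant matrix $A$ and a smooth $\Lambda$-epigraph for which {\rm (i)--(iii)} hold.
\end{theorem}

Dilations preserve $\Lambda$. Hence (i) rules out any Harnack inequality, and any modulus of continuity, that depends only on $A$ and $\Lambda$. The next theorem shows that continuity really is lost in a single bounded domain.

\begin{theorem}\label{T2}
Let $n=3$, let $A$ be a constant non-scalar matrix, and let $\Lambda=100\,\varkappa(A)$. There are a bounded Lipschitz domain $G$ and a function $f\in C^\infty(\R^3)$ with the following properties. The boundary of $G$ is smooth except at one point $O$, near which $G$ is a $\Lambda$-epigraph. The problem
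\begin{equation}\label{res}
u-\cA u=f\quad\mbox{in}\quad G;\qquad D_\bn u=0\quad\mbox{on}\quad\partial G\setminus O
\end{equation}
has no solution in $C(\overline G)\cap C^1(\overline G\setminus O)\cap C^2(G)$. For every $\Lambda>1$ the same is true with a suitable constant matrix $A$.
\end{theorem}

Note that nothing except continuity is required at $O$.

To describe the sharpness of these results, we define the {\it critical Lipschitz constant} $\Lambda_c(A)$. It is the supremum of all $\Lambda$ such that, in every smooth $\Lambda$-epigraph, all bounded solutions of (\ref{ell}) are constant.

\begin{theorem}\label{T3}
{\rm (i)} $\Lambda_c(A)=\infty$ if and only if $n=2$ or $A$ is scalar.
\smallskip

{\rm (ii)} For every $n\ge3$ we have $\inf_A\Lambda_c(A)=1$.
\smallskip

{\rm (iii)} For $n=3$ we have $\frac13\,\varkappa(A)\le\Lambda_c(A)\le100\,\varkappa(A)$.
\end{theorem}

Finally, we return to coefficients measurable in time. For $x^0\in\partial\Omega$ we put $Q_R=(\Omega\cap B_R(x^0))\times(t_0-R^2,t_0)$.

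\begin{theorem}\label{T4}
Let $n\ge3$ and $n+2<p<\infty$. For the operator {\rm (\ref{L})} the following statements are equivalent.
\smallskip

{\rm (a)} $A(t)$ is scalar for almost all $t$.
\smallskip

{\rm (b)} For every $\Lambda$ there is $\theta\in(0,1)$ such that
$$
\osc_{Q_{\theta R}}u\le\frac12\,\osc_{Q_R}u
$$
for all smooth $\Lambda$-epigraphs $\Omega$, all $x^0\in\partial\Omega$, $t_0\in\R$, $R>0$, and all solutions $u\in W^{2,1}_p(Q_R)$ of ${\cal L}u=0$ that satisfy {\rm (\ref{N})} in $B_R(x^0)$.
\end{theorem}

\begin{Rem}
We do not know whether the lower bound in Theorem {\rm\ref{T3} (iii)} holds for $n\ge4$, or whether {\rm (b)} holds for all operators {\rm (\ref{L})} in the plane.
\end{Rem}

The examples work as follows. If $A$ is not scalar, the Neumann condition on a finely corrugated wall acts at a distance as an oblique condition. We arrange two walls in a wedge whose edge runs uphill, so that the oblique directions point towards the edge. The diffusion is then pressed into the edge and carried along it, and its speed grows without bound as the corrugation gets finer.

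Several ingredients have predecessors. Effective boundary conditions on oscillating boundaries were studied by Arisawa \cite{Ar} and by Barles, Da Lio, Lions and Souganidis \cite{BDLS}. We use correctors in the manner of Evans \cite{Ev}. Our condition on the two directions is the condition $\alpha>1$ of Varadhan and Williams \cite{VW} for a planar wedge. Explosion caused by oblique reflection in narrowing, non-Lipschitz horns was found by Menshikov, Mijatovi\'c and Wade \cite{MMW}. The link between explosion and the equation $\cA u=u$ goes back to Khasminskii \cite{Kh}.

In Section \ref{Pre} we compute the effective direction and find suitable pairs of walls. In Section \ref{Neu} we construct the domains and prove Theorems \ref{T1}, \ref{T2} and \ref{T4}. Section \ref{Liou} contains the positive results and the proof of Theorem \ref{T3}. An extension lemma is proved in the Appendix.\medskip

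Throughout, $C$ and $c$ stand for positive constants which may change from line to line. The maximum principle, the Hopf lemma, the Schauder theory and the De Giorgi--Nash--Moser estimates are used in their standard form, see \cite{GT} and \cite{LSU}.

\section{Preliminary results}\label{Pre}

In this section $n=3$ and $A$ is constant.

\subsection{The effective direction on a corrugated wall}

Let $\bm$ be a unit vector. A {\it wall with mean normal $\bm$} is a smooth domain $\Pi$ such that $\{\bm\cdot x>C\}\subset\Pi\subset\{\bm\cdot x>-C\}$. A vector $\gamma$ is an {\it effective direction} of $\Pi$ if for every $\ell\in\R^3$ with $\ell\cdot\gamma<0$ there is $\chi\in C^\infty(\overline\Pi)$ such that
\begin{equation}\label{chi}
\begin{gathered}
|\chi|+|D\chi|+|D^2\chi|\le Ce^{-\bm\cdot x},\qquad \cA\chi\le-c\,e^{-\bm\cdot x}\quad\mbox{in}\quad\overline\Pi;\\
\bn\cdot(\ell+D\chi)\le-c\quad\mbox{on}\quad\partial\Pi .
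\end{gathered}
\end{equation}
For the half-space $\{\bm\cdot x>0\}$, the vector $\bm$ is an effective direction: take $\chi=-\varepsilon e^{-\bm\cdot x}$ with small $\varepsilon>0$.

\begin{lem}\label{wall}
Let $\bt$ and $\bm$ be orthonormal vectors such that
$$
A\bt\cdot\bm=0,\qquad q=\Big(\frac{A\bt\cdot\bt}{A\bm\cdot\bm}\Big)^{1/2}>1.
$$
Let $\omega>0$, and put
$$
\alpha=\frac\pi2+\arctan(\omega q),\qquad\beta=\frac\pi2+\arctan\frac\omega q .
$$
Suppose that $0<\vartheta<q\cot\frac{\pi\beta}{2\alpha}$. Then there is a wall with mean normal $\bm$ whose normals lie in the convex cone generated by $\bt$ and $\bm-\omega\bt$, and which has an effective direction $\bm+\vartheta'\bt$ with $\vartheta'>\vartheta$.
\end{lem}

\begin{proof}
Put $z=q^{-1}\bt\cdot x+i\,\bm\cdot x$. On functions of $z$, the operator $\cA$ is a multiple of the Laplacian. We look for $\Pi$ as the preimage of a domain in the $z$-plane. If the inner normal of this planar domain is $e^{i\psi}$, then $\bn$ is a positive multiple of $q^{-1}\cos\psi\,\bt+\sin\psi\,\bm$. Therefore $D_\bn$ is a derivative in the direction $e^{i\Theta(\psi)}$ of the $z$-plane, where
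$$
\Theta(\psi)=\arg\,(q^{-2}\cos\psi+i\sin\psi).
$$
As $\psi$ runs over $[0,\alpha]$, the direction of $\bn$ turns from $\bt$ to $\bm-\omega\bt$. Also $\Theta(0)=0$ and $\Theta(\alpha)=\beta$.

Take the $2\pi$-periodic step function which equals $\alpha$ on a fraction $\frac\pi{2\alpha}$ of the period and vanishes on the rest, and mollify it. We obtain a smooth function $\psi:\R\to[0,\alpha]$ with mean value $\frac\pi2$. The mean value $\overline\Theta$ of $\Theta\circ\psi$ is as close to $\frac{\pi\beta}{2\alpha}\in(0,\frac\pi2)$ as we wish. So we may assume that $\vartheta':=q\cot\overline\Theta>\vartheta$.

By Fourier series, there are $2\pi$-periodic holomorphic functions $g_1,g_2$ in the half-plane $\Im\zeta>0$, smooth up to the boundary, such that
$$
\Im g_1=\psi-\frac\pi2,\qquad \Im g_2=\Theta\circ\psi-\overline\Theta\qquad\mbox{on}\quad\R .
$$
These functions and their derivatives are $O(e^{-\Im\zeta})$. Define $z(\zeta)$ by
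$$
z'=e^{g_1},\qquad z(\zeta)=\zeta+O(e^{-\Im\zeta}).
$$
The values of $z'$ lie in a sector of opening $\alpha<\pi$. Hence $z$ is injective in the closed half-plane. It maps the half-plane onto a smooth periodic domain, whose inner normal at the point $z(\xi)$, $\xi\in\R$, is $e^{i\psi(\xi)}$. This defines $\Pi$.

Now let $\ell\cdot(\bm+\vartheta'\bt)<0$. Put $\lambda=q\,\ell\cdot\bt-i\,\ell\cdot\bm$. Then $\ell\cdot x-\Re(\lambda z)$ is a linear function whose gradient is orthogonal to $\bt$ and $\bm$, and hence to $\bn$. Further,
$$
\Re\big(\lambda e^{i\overline\Theta}\big)=\sin\overline\Theta\ \ell\cdot(\bm+\vartheta'\bt)<0.
$$
We set
$$
\chi_0=\Re\int_{i\infty}^{\zeta}\lambda\,(e^{-g_2}-1)\,z'\,d\zeta .
$$
This function is periodic and harmonic in $z$. Together with its derivatives, it is $O(e^{-\bm\cdot x})$. The sum $\Re(\lambda z)+\chi_0$ is the real part of a holomorphic function of $z$ with derivative $\lambda e^{-g_2}$. On the boundary, the derivative of this sum in the direction $e^{i\Theta(\psi)}$ equals
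$$
\Re\big(\lambda e^{-g_2}e^{i\Theta(\psi)}\big)=e^{-\Re g_2}\,\Re\big(\lambda e^{i\overline\Theta}\big)\le-c.
$$
Thus $\chi=\chi_0-\varepsilon e^{-\bm\cdot x}$ satisfies (\ref{chi}) for small $\varepsilon>0$.
\end{proof}

\subsection{Traps}

Let $\Pi_\pm$ be walls with linearly independent mean normals $\bm_\pm$ and with effective directions $\gamma_\pm$. We say that they form a {\it $\Lambda$-trap} for $\cA$ if, in some Cartesian coordinates,
\begin{enumerate}
\item[(T1)] $\Pi_\pm=\{x_1>\phi_\pm(\hat x)\}$, where $\sup|D\phi_\pm|<\Lambda$;
\item[(T2)] the edge $\{\bm_+\cdot x=\bm_-\cdot x=0\}$ is not orthogonal to the $x_1$-axis;
\item[(T3)] some vector $\ell=c_+\bm_++c_-\bm_-$ with $c_\pm>0$ satisfies $\ell\cdot\gamma_\pm<0$.
\end{enumerate}
Condition (T1) holds if $\bm_\pm$ and all normals of $\Pi_\pm$ lie in a cone $\{|\hat\xi|\le\Lambda'\xi_1\}$ with $\Lambda'<\Lambda$. Indeed, every vertical line then crosses each of the two boundaries exactly once.

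\begin{lem}\label{trap}
{\rm (i)} If $A$ is not scalar, there is a $\Lambda$-trap with $\Lambda=100\,\varkappa(A)$.
\smallskip

{\rm (ii)} For every $\Lambda>1$ there is a matrix $A$ which admits a $\Lambda$-trap.
\end{lem}

\begin{proof}
(i) Let $\bt,\bm,\bg$ be an orthonormal basis in which $\bt$ and $\bm$ are eigenvectors corresponding to $\lambda_{\max}$ and $\lambda_{\min}$. We apply Lemma \ref{wall} with $\omega=1$. Since
$$
\frac\pi2-\frac{\pi\beta}{2\alpha}>\frac{\alpha-\beta}2=\arctan q-\frac\pi4,
$$
we have
$$
q\cot\frac{\pi\beta}{2\alpha}>\frac{q(q-1)}{q+1}\ge\frac{q^2-1}{4q^2}=\frac1{4\varkappa(A)}=:\vartheta .
$$
Let $\Pi_+$ be the resulting wall, with $\gamma_+=\bm+\vartheta'\bt$. The second wall is flat:
$$
\Pi_-=\{{\bf k}\cdot x>0\},\qquad\gamma_-={\bf k}=-\bm-\frac\vartheta2\,\bt+\frac\vartheta4\,\bg .
$$
For $\ell={\bf k}+(1+\frac38\vartheta^2)\,\bm$ we obtain
$$
\ell\cdot\gamma_+=\frac38\vartheta^2-\frac12\vartheta\vartheta'<0,\qquad
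\ell\cdot\gamma_-=\frac5{16}\vartheta^2-\frac38\vartheta^2<0,
$$
which is (T3).

Direct the $x_1$-axis along $\bg+\frac\vartheta{16}(2\bm+\bt)$. The scalar products of this vector with $\bt$, $\bm-\bt$ and ${\bf k}$ are at least $\frac\vartheta{16}$. So the cosines of the corresponding angles are at least $\frac\vartheta{23}$. Since $23/\vartheta=92\,\varkappa(A)$, this gives (T1). The edge has the direction $\bt+2\bg$, and (T2) follows.\medskip

(ii) Let ${\bf e},{\bf f},\bg$ be an orthonormal basis, and let $A=I+K\,{\bf e}\otimes{\bf e}$ with $K>0$. For small $\omega>0$ we put
$$
\bm_\pm=\cos\omega\,{\bf f}\pm\sin\omega\,\bg,\qquad
\bt_\pm=\cos\omega\,{\bf e}+\sin\omega\,(-\sin\omega\,{\bf f}\pm\cos\omega\,\bg).
$$
Both pairs $\bt_\pm,\bm_\pm$ satisfy the assumptions of Lemma \ref{wall}, with $q^2=1+K\cos^2\omega$.

Direct the $x_1$-axis along ${\bf e}+{\bf f}$. As $\omega\to0$, the vectors $\bt_\pm$ and $\bm_\pm-\omega\bt_\pm$ tend to ${\bf e}$ and ${\bf f}$, which make the angle $\frac\pi4$ with this axis. So we can fix $\omega$ such that (T1) holds for the walls from Lemma \ref{wall}, whatever $K$ is. The edge has the direction ${\bf e}$, which gives (T2).

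As $K\to\infty$, we have $\alpha\to\pi$, $\beta\to\frac\pi2$ and $q\cot\frac{\pi\beta}{2\alpha}\to\infty$. Hence for large $K$ we may take $\vartheta=\sin^{-2}\omega$. The vector $\ell={\bf f}$ is a positive multiple of $\bm_++\bm_-$, and
$$
\ell\cdot(\bm_\pm+\vartheta'\bt_\pm)=\cos\omega-\vartheta'\sin^2\omega<0.
$$
This is (T3).
\end{proof}

\section{Neumann problem in a corrugated wedge}\label{Neu}

\subsection{Barriers in the model wedge}

Let $n=3$, and fix a $\Lambda$-trap for $\cA$. Choose $\Lambda'<\Lambda$ such that $|D\phi_\pm|\le\Lambda'$. We have $\phi_\pm(\hat x)=k_\pm\cdot\hat x+O(1)$, where $(1,-k_\pm)$ is a positive multiple of $\bm_\pm$. By (T2), the functions
$$
s=x_1,\qquad y=\tfrac12(k_+-k_-)\cdot\hat x,\qquad v=x_1-\tfrac12(k_++k_-)\cdot\hat x
$$
form a linear coordinate system. We write $x=(s,x')$, where $x'=(y,v)$, and put
$$
\varrho=(1+|x'|^2)^{1/2}.
$$
Note that $\bm_\pm\cdot x$ is a positive multiple of $v\mp y$. Normals and gradients are still understood in the Euclidean sense.

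Let $\mu$ be a smooth convex function such that $\mu(r)=|r|$ for $|r|\ge1$. We define the model wedge $\cK=\{\Psi_0>0\}$, where
$$
\Psi_0(x)=x_1-\frac{\phi_++\phi_-}2-\mu\Big(\frac{\phi_+-\phi_-}2\Big).
$$
Then $\cK\subset\Pi_+\cap\Pi_-$, and
\begin{equation}\label{Psi0}
\Psi_0=v-|y|+O(1),\qquad D\Psi_0\in{\cal C}_0:=\{\xi\,:\ \xi_1=1,\ |\hat\xi|\le\Lambda'\}.
\end{equation}
For large $\pm y$, the boundary of $\cK$ coincides with $\partial\Pi_\pm$.

The essential point of the next lemma is that the supersolution grows faster than linearly.

\begin{lem}\label{H}
There are $\sigma\in(0,1)$, $R>0$ and $H\in C^\infty(\overline\cK)$ such that
$$
c\varrho^{1+\sigma}\le H\le C\varrho^{1+\sigma},\qquad|DH|\le C\varrho^\sigma,\qquad
\cA H\le-c\,\big(|D^2H|+\varrho^{\sigma-1}\big)
$$
in $\overline\cK$, and $D_\bn H\le-c\varrho^\sigma$ on $\partial\cK\cap\{\varrho\ge R\}$.
\end{lem}

\begin{proof}
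Take $\ell$ from (T3), and let $\chi_\pm$ be the corresponding functions from (\ref{chi}). Put
$$
U=\ell\cdot x+\chi_++\chi_-,\qquad E=e^{-\bm_+\cdot x}+e^{-\bm_-\cdot x}.
$$
In $\cK$ we have $v\mp y\ge-C$. Therefore $E$ is bounded, and
$$
c\varrho-C\le U\le C\varrho,\qquad|DU|\le C,\qquad|D^2U|\le CE,\qquad\cA U\le-cE .
$$
On the part of $\partial\cK$ where $\pm y$ is large, $|D\chi_\mp|\le Ce^{-c\varrho}$. Hence there is $R$ such that $D_\bn U\le-c$ on $\partial\cK\cap\{\varrho\ge R\}$.

The Hessian of $\varrho$ with respect to $x'$ has the eigenvalues $\varrho^{-1}$ and $\varrho^{-3}$. So $\cA\varrho\ge c\varrho^{-1}$. For $0<\sigma<1$ we obtain, with constants independent of $\sigma$,
$$
\cA\varrho^{1+\sigma}\ge c\varrho^{\sigma-1},\qquad
\big|D^2(\varrho^\sigma U)-\varrho^\sigma D^2U\big|\le C\sigma\varrho^{\sigma-1}.
$$
We set
$$
H=\varrho^\sigma\,(U-K\sigma\varrho)+K'.
$$
If $K$ is large enough, independently of $\sigma$, then
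$$
\cA H\le-c\varrho^\sigma E-\sigma\varrho^{\sigma-1},\qquad
|D^2H|\le C\,(\varrho^\sigma E+\sigma\varrho^{\sigma-1}),
$$
and $|DH-\varrho^\sigma DU|\le C\sigma\varrho^\sigma$. Now we fix $\sigma$ so small that the boundary inequality holds and $U-K\sigma\varrho\ge c\varrho-C$. The lower bound for $H$ follows if $K'$ is large.
\end{proof}

Near the edge, $D_\bn H$ may have the wrong sign. We compensate for this by the height $s$, which always increases along $\bn$. Put
\begin{equation}\label{w}
w=|s|^{-1-\sigma}(H+Ns),\qquad w^0=H-Ns .
\end{equation}

\begin{lem}\label{robust}
There are $N>0$ and $\varepsilon_0>0$ such that for every $M>0$ there is $\delta_0\in(0,1)$ with the following property. Let $x\in\overline\cK$ and $\varrho\le\delta_0|s|$. If $|\widetilde A-A|\le\varepsilon_0$ and $|b|\le M/|s|$, then the operator $\widetilde\cA=\widetilde a^{ij}D_iD_j+b\cdot D$ satisfies
$$
\widetilde\cA w\le-c\,s^{-2},\qquad\widetilde\cA w^0<0\qquad\mbox{at}\quad x.
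$$
If, in addition, $x\in\partial\cK$ and $|\gamma-\bn|\le\varepsilon_0$, then $\gamma\cdot Dw<0$ and $\gamma\cdot Dw^0<0$.
\end{lem}

\begin{proof}
By Lemma \ref{H}, for small $\varepsilon_0$ we have
$$
\widetilde a^{ij}D_iD_jH\le-c\varrho^{\sigma-1},\qquad
\gamma\cdot DH\le C_1-c\varrho^\sigma,\qquad\gamma_1\ge c .
$$
Choose $N$ such that $N\sigma\gamma_1\ge C_1$. This gives $\gamma\cdot Dw^0<0$.

Let $g=|s|^{-1-\sigma}$. For both signs of $s$ we have $(sg)'=-\sigma g$. Since $1/|s|\le\delta_0/\varrho$, we obtain
$$
g^{-1}\gamma\cdot Dw\le C_1-c\varrho^\sigma+C\delta_0\varrho^\sigma-N\sigma\gamma_1<0
$$
for small $\delta_0$. In the same way,
$$
g^{-1}\widetilde\cA w\le-c\varrho^{\sigma-1}
+C(1+M)\Big(\frac{\varrho^\sigma}{|s|}+\frac{\varrho^{1+\sigma}}{s^2}+\frac N{|s|}\Big)
\le-\frac c2\,\varrho^{\sigma-1}.
$$
It remains to note that $g\varrho^{\sigma-1}\ge s^{-2}$. The estimate of $\widetilde\cA w^0$ contains only terms of the same type.
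\end{proof}

\subsection{Construction of the domains}

We place two copies of $\cK$ side by side, and we let the size $h$ of the corrugation depend on the height. There are two cases:
$$
\begin{array}{lllll}
{\rm(I)}&s\in\R,\quad&S=e^s,&h=e^{-s},\quad&L=1;\\
{\rm(II)}\quad&s>0,&S=-1/s,\quad&h=s^2,&L=s.
\end{array}
$$
In both of them
\begin{equation}\label{hL}
S'=\frac1h,\quad h|S|=L,\quad|L'|\le1,\quad L''=0,\quad|h'|\le\frac{2h}L,\quad|h''|\le\frac{2h}{L^2}.
\end{equation}
Let $\theta>0$ be small. For $j=\pm1$ we put, in the coordinates $(s,x')$,
$$
x'_j=(y-j\theta L,\,v),\qquad\Phi_j(x)=\Big(S,\frac{x'_j}h\Big),\qquad\Psi_j=h\cdot(\Psi_0\circ\Phi_j).
$$
We consider these functions on the convex set
$$
{\cal T}=\{h<\theta^2L,\ |x'|<2\theta L\}.
$$
It is a half-cylinder in case (I) and a bounded cone with vertex $O=0$ in case (II). By (\ref{hL}) and (\ref{Psi0}), we have in ${\cal T}$
\begin{gather}
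hD\Phi_j=I+O(\theta),\qquad h^2|D^2\Phi_j|\le\frac C{|S|},\label{Phi}\\
D\Psi_j=(D\Psi_0)\circ\Phi_j+O(\theta),\qquad\Psi_j=v-|y-j\theta L|+O(\theta^2L),\label{Psij}
\end{gather}
with constants independent of $\theta$.

Let $\Psi=\max\{\Psi_1,\Psi_{-1}\}$. By (\ref{Psij}), its gradient lies in the $C\theta$-neighborhood of ${\cal C}_0$. Also, $\Psi=\Psi_j$ near the set
$$
E_j=\{h\le\tfrac12\theta^2L,\ |x'_j|\le\tfrac12\theta L\}\subset{\cal T},
$$
because $\Psi_j-\Psi_{-j}\ge\theta L-C\theta^2L>0$ on $E_j$.

Lemma \ref{ext} (see Appendix) gives a Lipschitz function $\widetilde\Psi$ in $\R^3$ which equals $\Psi_j$ on $E_j$, $j=\pm1$. It is smooth everywhere in case (I) and away from $O$ in case (II). For small $\theta$, its gradient lies in a compact subset of the cone $\{|\hat\xi|<\Lambda\xi_1\}$. Therefore
$$
\Omega=\{\widetilde\Psi>0\}
$$
is a $\Lambda$-epigraph. In case (I) it is smooth. In case (II) its boundary is smooth except at $O$.

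For $0<\delta<\frac12\theta^2$ we introduce the tubes and their lateral parts:
$$
T_j=\{x\in\overline\Omega\,:\ h^2+|x'_j|^2\le\delta^2L^2\},\qquad
\Sigma_j=\{x\in\overline\Omega\,:\ h^2+|x'_j|^2=\delta^2L^2\}
$$
(with $s>0$ in case (II)). The tube $T_j$ lies in the interior of $E_j$, and it is the preimage under $\Phi_j$ of the set $\overline\cK\cap\{\varrho\le\delta|s|\}$. The two tubes are disjoint.

Let $P_j(s)$ be the point of height $s$ with $x_j'=(0,v_0h)$. By (\ref{Psi0}), we can fix $v_0$ such that $P_j(s)\in T_j\cap\Omega$ whenever $|S|$ is large. The limit $|S|\to\infty$ means $s\to+\infty$ in case (I) and $P_j(s)\to O$ in case (II).

\begin{lem}\label{tube}
If first $\theta$ and then $\delta$ are chosen small enough, the functions $w_j=w\circ\Phi_j$ and $w^0_j=w^0\circ\Phi_j$ satisfy
\begin{equation}\label{bar}
\begin{gathered}
\cA w_j\le-cL^{-2},\qquad\cA w_j^0<0\qquad\mbox{in}\quad T_j;\\
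D_\bn w_j<0,\qquad D_\bn w_j^0<0\qquad\mbox{on}\quad T_j\cap\partial\Omega .
\end{gathered}
\end{equation}
The function
$$
w_j-NS|S|^{-1-\sigma}
$$
is positive in $T_j$, is bounded below by some $c_0>0$ on $\Sigma_j$, and tends to zero along $P_j(s)$ as $|S|\to\infty$.
\end{lem}

\begin{proof}
By the chain rule,
$$
\cA(w\circ\Phi_j)=h^{-2}\,(\widetilde\cA w)\circ\Phi_j,\qquad
D_\bn(w\circ\Phi_j)=h^{-1}\,\gamma\cdot(Dw)\circ\Phi_j,
$$
where
$$
\widetilde A=(hD\Phi_j)\,A\,(hD\Phi_j)^T,\qquad b=h^2\cA\Phi_j,\qquad\gamma=(hD\Phi_j)\,\bn .
$$
By (\ref{Phi}), we have $\widetilde A=A+O(\theta)$ and $|b|\le C/|S|$. By (\ref{Phi}) and (\ref{Psij}), $\gamma$ differs by $O(\theta)$ from the normal of $\cK$ at $\Phi_j(x)$. Thus Lemma \ref{robust} applies for small $\theta$ and $\delta$. It gives (\ref{bar}), since $h^2S^2=L^2$.

The function in the second statement equals $|S|^{-1-\sigma}H\circ\Phi_j$. By Lemma \ref{H}, it is comparable to $(\varrho\circ\Phi_j/|S|)^{1+\sigma}$. The ratio $\varrho\circ\Phi_j/|S|$ equals $\delta$ on $\Sigma_j$ and is $O(1/|S|)$ at $P_j(s)$.
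\end{proof}

\subsection{Non-uniqueness and loss of continuity}

For a smooth epigraph $\Omega$, we denote by $\Omega_k$ a smooth bounded subdomain such that $\Omega_k\cap B_k=\Omega\cap B_k$. Such a subdomain is obtained by flattening $\partial\Omega$ and taking a large smooth convex subdomain of the half-space.\medskip

{\bf Proof of Theorem \ref{T1}.} It suffices to consider $n=3$. Indeed, for $n>3$ we take the span of three orthonormal eigenvectors of $A$, two of which correspond to $\lambda_{\max}$ and $\lambda_{\min}$. We then use the domain $\Omega\times\R^{n-3}$ and functions independent of the remaining variables. For the last statement of the theorem, we extend the $3\times3$ matrix by the identity.

By Lemma \ref{trap}, in both statements we have a $\Lambda$-trap. Let $\Omega$ be the domain from case (I). By Lemma \ref{tube}, a large multiple $\widehat w_j$ of $w_j$ satisfies
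\begin{gather*}
\widehat w_j>0,\quad\cA\widehat w_j\le-1\quad\mbox{in}\quad T_j;\qquad
D_\bn\widehat w_j<0\quad\mbox{on}\quad T_j\cap\partial\Omega;\\
\widehat w_j\ge1\quad\mbox{on}\quad\Sigma_j;\qquad\widehat w_j(P_j(s))\to0\quad\mbox{as}\quad s\to\infty .
\end{gather*}
We claim that for $\lambda\in\{0,1\}$ there is $u^{(\lambda)}\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{ul}
\cA u^{(\lambda)}=\lambda u^{(\lambda)},\qquad D_\bn u^{(\lambda)}=0,\qquad\inf u^{(\lambda)}=0,\qquad\sup u^{(\lambda)}=1.
\end{equation}

Fix a smooth function $f$ with values in $[0,1]$, equal to $1$ on $T_1$ and to $0$ on $T_{-1}$. Let $\psi_k\ge0$ be a smooth function which vanishes in $B_{k/2}$ and equals $1$ outside $B_k$. Choose $K_k>k\,|D\widehat w_j|$ on $T_j\cap\overline{\Omega_k}$, $j=\pm1$. For large $k$, the Robin problem
$$
\cA u_k=\lambda u_k\quad\mbox{in}\quad\Omega_k;\qquad D_\bn u_k=K_k\psi_k\,(u_k-f)\quad\mbox{on}\quad\partial\Omega_k
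$$
has a unique smooth solution \cite[Section 6.7]{GT}. By the maximum principle, $0\le u_k\le1$.

Consider $z=|u_k-f|-\widehat w_j$ on $T_j\cap\overline{\Omega_k}$. It is smooth there, since $u_k-f$ does not change sign. Suppose that its maximum exceeds $1/k$. At a maximum point we have $|u_k-f|>1/k$, and this point does not lie on $\Sigma_j$. It does not lie in $\Omega_k$ either, because there $\cA z\ge1-u_k>0$ for $j=1$ and $\cA z\ge1$ for $j=-1$. On $\partial\Omega_k$ we have
$$
D_\bn z=K_k\psi_k\,|u_k-f|-D_\bn\widehat w_j .
$$
At the maximum point this expression is positive: inside $B_k$ because $D_\bn\widehat w_j<0$, and outside $B_k$ by the choice of $K_k$. This is again impossible. Hence
$$
|u_k-f|\le\widehat w_j+\frac1k\qquad\mbox{in}\quad T_j\cap\overline{\Omega_k}.
$$
By the Schauder estimates, a subsequence of $u_k$ converges with all derivatives on compact subsets of $\overline\Omega$. The limit tends to $1$ along $P_1$ and to $0$ along $P_{-1}$. This proves (\ref{ul}), and the case $\lambda=0$ is statement (i).\medskip

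Let $z_k$ be the classical solution of the problem
$$
{\cal L}z_k=u^{(1)}\quad\mbox{in}\quad\Omega_k\times(0,\infty);\qquad D_\bn z_k\big|_{x\in\partial\Omega_k}=0;\qquad z_k\big|_{t=0}=0,
$$
see \cite[Ch.~IV, \S5]{LSU}. Then $0\le z_k\le t$. By the local Schauder estimates, a subsequence converges to a classical solution $z$ of the same problem in $\Omega$. The function
$$
u=(e^t-1)\,u^{(1)}-z
$$
solves the homogeneous problem. We have $|u|\le e^t$ and $\sup u(\cdot\,;t)\ge e^t-1-t>0$ for $t>0$. This is statement (ii).\medskip

Finally, suppose that (\ref{Sk}) has a global solution. By the It\^o formula and (\ref{ul}), the process $e^{-t}u^{(1)}(X_t)$ is a bounded local martingale. Hence
$$
u^{(1)}(x)=\mathbb E\,e^{-t}u^{(1)}(X_t)\le e^{-t}\qquad\mbox{for all}\quad t>0.
$$
But $u^{(1)}>0$ in $\overline\Omega$ by the strong maximum principle and the Hopf lemma. This contradiction proves (iii).\qed\medskip

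{\bf Proof of Theorem \ref{T2}.} We take a $\Lambda$-trap from Lemma \ref{trap}, and let $\Omega$ be the domain from case (II). We intersect $\Omega$ with a large cylinder $\{|\hat x|<R,\ x_1<2\Lambda R\}$ and round off the edges. This gives a bounded Lipschitz domain $G$, smooth except at $O$, which coincides with $\Omega$ near $\overline{\cal T}$. After a dilation, it is enough to find $\lambda>0$ and $f$ such that the problem
\begin{equation}\label{resl}
\lambda u-\cA u=\lambda f\quad\mbox{in}\quad G;\qquad D_\bn u=0\quad\mbox{on}\quad\partial G\setminus O
\end{equation}
has no solution continuous at $O$.

Fix $s_1>0$ so small that $\tau:=Ns_1^\sigma/c_0\le\frac1{10}$. Put
$$
T_j'=T_j\cap\{s\le s_1\},\qquad\Gamma_j=T_j\cap\{s=s_1\},\qquad\widehat w_j=\frac{w_j}{c_0}+\tau .
$$
In the present case $NS|S|^{-1-\sigma}=-Ns^\sigma$. So Lemma \ref{tube} gives
$$
\widehat w_j>0,\quad\cA\widehat w_j\le-c_1s^{-2}\quad\mbox{in}\quad T'_j;\qquad
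\widehat w_j\ge1\quad\mbox{on}\quad\Sigma_j\cap T_j',
$$
and $\widehat w_j(P_j(s))\to\tau$ as $s\to0$. Also $w_j^0\ge N/s$.

Let ${\cal U}_j$ be a bounded neighborhood of $\Gamma_j$ whose closure lies in $\{jy>0\}$. Choose a smooth function $\psi_j\ge0$ such that
$$
\psi_j\le\tau\ \mbox{ on }\ \Gamma_j,\qquad\psi_j=1\ \mbox{ outside }\ {\cal U}_j,\qquad D_\bn\psi_j\le0\ \mbox{ on }\ \partial G\setminus O .
$$
To obtain it, we take a cut-off function and correct its normal derivative by a uniformly small function supported near the boundary.

Next, we choose $\lambda>0$ such that $\lambda\tau\ge\max\cA\psi_j$, $j=\pm1$, and then $s_0\in(0,s_1)$ such that $c_1s_0^{-2}\ge2\lambda$. Finally, we take a smooth function $f$ such that $|f|\le1$ and
$$
f=j\quad\mbox{on}\quad{\cal U}_j\cup(T_j'\cap\{s\ge s_0\}),\qquad j=\pm1.
$$

Suppose that $u$ is a solution of (\ref{resl}) in the class stated in the theorem. Put $m=1+\max|u|$, so that $|u-j|\le m$. In $\overline G\cap{\cal U}_j$ we compare $\pm(u-j)$ with the supersolution $m(\psi_j+\tau)$. This gives
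$$
|u-j|\le2m\tau\qquad\mbox{on}\quad\Gamma_j .
$$
In $T_j'$ we have
$$
|(\lambda-\cA)(u-j)|=\lambda|f-j|\le c_1s^{-2}.
$$
There we compare $\pm(u-j)$ with $m(\widehat w_j+2\tau)+\varepsilon w_j^0$, where $\varepsilon>0$. By (\ref{bar}), this function is a supersolution. It dominates $|u-j|$ on $\Gamma_j$, on $\Sigma_j\cap T_j'$ and near $O$, and hence everywhere in $T'_j$. We let $\varepsilon\to0$ and then approach $O$ along $P_j$. This yields
\begin{equation}\label{uO}
|u(O)-j|\le3m\tau,\qquad j=\pm1.
\end{equation}

By the maximum principle, $\max|u|\le\max\{1,|u(O)|\}$. Together with (\ref{uO}), this gives $m\le2+3m\tau$. Hence $m\le\frac{20}7$ and $3m\tau\le\frac67$. Thus $u(O)$ lies within distance $\frac67$ of both $1$ and $-1$, which is impossible.\qed\medskip

{\bf Proof of Theorem \ref{T4}.} If $A(t)=a(t)I$, the equation has divergence form and (\ref{N}) is the conormal condition. We flatten the boundary and take the even extension. Then (b) follows from the interior H\"older estimate of Nash and Moser.

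Suppose that (a) fails. Then $A$ has a Lebesgue point $t_0$ at which $A_0=A(t_0)$ is not scalar. Let $\Lambda$, $\Omega$ and $u$ be given by Theorem \ref{T1} (i) for the matrix $A_0$. We may assume that $0\in\partial\Omega$. Given $\theta\in(0,1)$, choose $R$ such that the oscillation of $u$ in $\Omega\cap B_{\theta R}$ exceeds $0.9$. Fix $k>R$, and put $A_r(t)=A(t_0+r^2t)$. Consider the problem
$$
\begin{gathered}
\partial_tz-a_r^{ij}(t)D_iD_jz=(a_r^{ij}(t)-a_0^{ij})D_iD_ju\quad\mbox{in}\quad\Omega_k\times(-R^2,0);\\
D_\bn z\big|_{x\in\partial\Omega_k}=0;\qquad z\big|_{t=-R^2}=0.
\end{gathered}
$$
By \cite[Section 4]{KN1}, in a smooth bounded domain such a problem has a solution in $W^{2,1}_p$ for every right-hand side in $L_p$. The maximum principle gives
$$
|z|\le C\int_{-R^2}^0|A_r(t)-A_0|\,dt,
$$
where $C$ does not depend on $r$. So $|z|<0.05$ for small $r$.

The function $(u+z)\big(\frac xr;\frac{t-t_0}{r^2}\big)$ satisfies the homogeneous equation for ${\cal L}$ and condition (\ref{N}) in the cylinder $Q_{rR}$ of the $\Lambda$-epigraph $r\Omega$. Its oscillation is less than $1.1$ in $Q_{rR}$ and greater than $0.8$ in $Q_{\theta rR}$. Since $\theta$ is arbitrary, (b) fails.\qed

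\section{The critical Lipschitz constant}\label{Liou}

In this section $A$ is constant, $\Omega$ is a smooth $\Lambda$-epigraph with $\phi(0)=0$, and $u$ is a bounded solution of (\ref{ell}). The first two lemmas use classical arguments, and we include the proofs for completeness. For the first one compare \cite{Li1}.

\begin{lem}\label{small}
If $\Lambda<1$, then $u$ is constant.
\end{lem}

\begin{proof}
Put $\rho(x)=x_1+2-(1+|\hat x|^2)^{1/2}$. Since $\Lambda<1$, we have $D_\bn\rho>0$ on $\partial\Omega$. Since $|D\rho|\ge1$ and $D^2\rho$ is bounded, $\cA e^{k\rho}>0$ for large $k$. Choose $M\ge1$ such that $M-\Lambda(M+2)\ge1$. Then the disk $\{x_1=M,\ \rho\ge0\}$ lies in $\Omega$, at a distance at least $c$ from $\partial\Omega$.

Let $V\ge0$ be a solution of (\ref{ell}), and let $e_1=(1,0,\dots,0)$. By the interior Harnack inequality, $V\ge cV(Me_1)$ on this disk. We compare $V$ with a multiple of $e^{k\rho}-1$ in the compact set $\overline\Omega\cap\{\rho\ge0,\ x_1\le M\}$. This gives $V\ge cV(Me_1)$ in $\Omega\cap B_{1/2}$, where $c$ depends only on $A$ and $\Lambda$. By dilation,
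$$
\inf_{\Omega\cap B_{R/2}}V\ge c\,V(RMe_1)\qquad\mbox{for all}\quad R>0.
$$
We apply this to $u-\inf u$ and to $\sup u-u$, add the two inequalities, and let $R\to\infty$. We obtain $\sup u=\inf u$.
\end{proof}

\begin{lem}\label{plane}
If $n=2$, then $u$ is constant.
\end{lem}

\begin{proof}
After a linear change of variables, $u$ is harmonic. The direction in the boundary condition then makes an angle at most $\frac\pi2\kappa$ with the normal, where $\kappa=\kappa(A)\in(0,1)$. A conformal map which fixes infinity turns $u$ into a bounded harmonic function $V$ in the half-plane $\Im\zeta>0$, smooth up to the boundary. Put $f=2\partial_\zeta V$. The boundary condition says that $fe^{i\psi}$ is real on $\R$, where $\psi$ is smooth and $|\psi|\le\frac\pi2\kappa$.

Let $g$ be a holomorphic function whose imaginary part is the Poisson integral of $\psi$. By reflection, $F=fe^g$ extends to an entire function. We have $|f|\le C/\Im\zeta$. Since $e^{g/\kappa}$ has nonnegative real part, $|e^{g/\kappa}|\le C(1+|\zeta|)^2/\Im\zeta$. On the circle $|\zeta|=R\ge1$ we have $|\zeta^2-R^2|=2R\,|\Im\zeta|$, and therefore
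$$
|(\zeta^2-R^2)^2F(\zeta)|\le CR^{2+2\kappa}\,|\Im\zeta|^{1-\kappa}\le CR^{3+\kappa}.
$$
The same bound holds inside the circle. Dividing by $R^4$ and letting $R\to\infty$, we get $F=0$.
\end{proof}

The last lemma combines the Rellich identity, used as in \cite{JK}, with the De Giorgi estimate.

\begin{lem}\label{rellich}
If $n=3$ and $\Lambda<\varkappa(A)-2$, then $u$ is constant.
\end{lem}

\begin{proof}
Let $g=ADu\cdot\bn$ be the conormal derivative. By (\ref{N}), we can subtract from $A$ any multiple of the identity without changing $g$. Hence
$$
|g|\le\tfrac12(\lambda_{\max}-\lambda_{\min})\,|Du| .
$$
The vector field $Y=(ADu\cdot Du)\,e_1-2D_1u\,ADu$ is divergence free. Since $\bn_1\ge(1+\Lambda)^{-1}$, the assumption on $\Lambda$ gives
$$
Y\cdot\bn\ge\Big(\frac{\lambda_{\min}}{1+\Lambda}-(\lambda_{\max}-\lambda_{\min})\Big)|Du|^2\ge c\,|Du|^2 .
$$

Let $Z_R=\{|\hat x|<R,\ 0<x_1-\phi(\hat x)<R\}$, and let $\Delta_R$ be the bottom of $Z_R$. Take a cut-off function $\eta$ which equals $1$ in $Z_R$, vanishes in $\Omega\setminus Z_{2R}$, and satisfies $|D\eta|\le C/R$. Put $J=\int_\Omega\eta^2|Du|^2dx$. Integrating ${\rm div}\,(\eta^4Y)$, we obtain
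\begin{equation}\label{Rel}
\int_{\partial\Omega}\eta^4|Du|^2\,dS\le\frac{CJ}R .
\end{equation}
Now we test the equation with $\eta^2u$. Since $u$ is bounded and $n=3$,
$$
J\le C(RJ)^{1/2}+CR\,\Big(\int_{\partial\Omega}\eta^4|Du|^2\,dS\Big)^{1/2}\le C(RJ)^{1/2}.
$$
Thus $J\le CR$. So the function $e(R)=R^{-1}\int_{Z_R}|Du|^2dx$ is bounded, and $g\in L_2(\partial\Omega)$ by (\ref{Rel}).

In $Z_R$ we write $u=u_1+u_2$. Here $u_2$ is the weak solution of $\cA u_2=0$ with conormal derivative $g$ on $\Delta_R$ and with zero values on the rest of $\partial Z_R$. The trace inequality $\|u_2\|_{L_4(\Delta_R)}\le C\|Du_2\|_{L_2(Z_R)}$ is invariant under dilations. Hence
$$
\int_{Z_R}|Du_2|^2dx\le C\|g\|^2_{L_{4/3}(\Delta_R)}=o(R)\qquad\mbox{as}\quad R\to\infty .
$$
The last relation follows from the H\"older inequality, if we split $g$ into a compactly supported part and a part which is small in $L_2$.

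The function $u_1$ has zero conormal derivative on $\Delta_R$. After flattening and even extension, the De Giorgi and Caccioppoli estimates give, for some $\alpha>0$,
$$
\int_{Z_{\theta R}}|Du_1|^2dx\le C\theta^{1+2\alpha}\int_{Z_R}|Du_1|^2dx,\qquad0<\theta<1.
$$
Therefore, for each fixed $\theta$,
\begin{equation}\label{decay}
e(\theta R)\le C\theta^{2\alpha}e(R)+o(1)\qquad\mbox{as}\quad R\to\infty .
\end{equation}
Taking $\theta$ small, we conclude that $e(R)\to0$. By (\ref{Rel}), $Du=0$ on $\partial\Omega$. Then $u_2=0$, and (\ref{decay}) holds for all $R$ without the term $o(1)$. Since $e$ is bounded, it vanishes identically.
\end{proof}

{\bf Proof of Theorem \ref{T3}.} If $A$ is scalar, then $\Lambda_c(A)=\infty$ by flattening, even extension and the De Giorgi estimate. For $n=2$ the same equality follows from Lemma \ref{plane}. In all other cases $\Lambda_c(A)\le100\,\varkappa(A)<\infty$ by Theorem \ref{T1}. This proves (i) and the upper bound in (iii).

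Statement (ii) follows from Lemma \ref{small} and the last statement of Theorem \ref{T1}. For $n=3$, Lemmas \ref{small} and \ref{rellich} give
$$
\Lambda_c(A)\ge\max\{1,\varkappa(A)-2\}\ge\tfrac13\,\varkappa(A),
$$
which is the lower bound in (iii).\qed

\section{Appendix}

\begin{lem}\label{ext}
Let ${\cal T}\subset\R^3$ be open and convex, and let ${\cal C}\subset\R^3$ be compact and convex. Let $\Psi$ be a Lipschitz function in ${\cal T}$ with $D\Psi\in{\cal C}$ almost everywhere. Let ${\cal O}$ be either $\R^3$ or $\R^3\setminus\{0\}$. Suppose that $E\subset{\cal T}\cap{\cal O}$ is closed in ${\cal O}$, and that $\Psi$ is smooth near $E$.

Then for every $\theta>0$ there is a Lipschitz function $\widetilde\Psi$ in $\R^3$, smooth in ${\cal O}$, such that $\widetilde\Psi=\Psi$ on $E$ and ${\rm dist}\,(D\widetilde\Psi,{\cal C})\le\theta$ in ${\cal O}$.
\end{lem}

\begin{proof}
Let $N_{\cal C}(x)=\max_{\xi\in{\cal C}}\xi\cdot x$. Since ${\cal T}$ is convex,
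$$
\Psi(x)-\Psi(\bar x)\le N_{\cal C}(x-\bar x)\qquad\mbox{for}\quad x,\bar x\in{\cal T}.
$$
The McShane formula $\inf_{\bar x\in{\cal T}}\big(\Psi(\bar x)+N_{\cal C}(x-\bar x)\big)$ extends $\Psi$ to $\R^3$ and preserves this inequality. So we may assume that $D\Psi\in{\cal C}$ almost everywhere in $\R^3$.

Take a smooth locally finite partition of unity $\{\eta_k\}_{k\ge1}$ in ${\cal O}$ with compact supports. We choose it so that $\Psi$ is smooth near every support which meets $E$. For these supports we put $\Psi^k=\Psi$. For the others, let $\Psi^k$ be a mollification of $\Psi$ such that $|\Psi^k-\Psi|\,|D\eta_k|\le2^{-k}\theta$. The function $\widetilde\Psi=\sum\eta_k\Psi^k$ is smooth in ${\cal O}$ and equals $\Psi$ on $E$. Moreover,
$$
D\widetilde\Psi=\sum\eta_kD\Psi^k+\sum(\Psi^k-\Psi)\,D\eta_k .
$$
The first sum lies in ${\cal C}$, and the norm of the second is at most $\theta$. In particular, $D\widetilde\Psi$ is bounded, so $\widetilde\Psi$ extends to a Lipschitz function in $\R^3$.
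\end{proof}

\end{document}
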